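\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\title[Centres of point stabilisers]{Centres of point stabilisers in sharply $2$-transitive groups of finite Morley rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{splitconj}{Splitting Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem*{setup}{Setup}

\newcommand{\cibo}{\textbf{CiBo}}
\DeclareMathOperator{\pssl}{(P)SL}
\DeclareMathOperator{\ssl}{SL}
\DeclareMathOperator{\agl}{AGL}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\begin{abstract}
The lines of an infinite sharply $2$-transitive group of finite Morley rank and characteristic not $2$ are affine lines over a field $K$. Provided $K$ is not a bad field, we show that the group splits as soon as its point stabiliser has more than two central elements. If $K$ has rank $1$ and no bad field is interpretable, the same holds for metabelian stabilisers. It follows, with no assumption on fields, that a non-split connected Frobenius group of odd type and rank at most $10$ has soluble complements.
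\end{abstract}

\maketitle

The Algebraicity Conjecture of Cherlin and Zilber predicts that every infinite simple group of finite Morley rank is algebraic. Among the potential counterexamples with involutions, a particularly stubborn kind is that in which no two distinct involutions commute. In the analysis of Deloro and Jaligot \cite{DeJa16} this is the configuration \cibo$_1$. Deloro and Wiscons \cite{DeWi} eliminated it in rank $5$ on the way to proving that simple groups of that rank are bad, and they suggested that the geometry of involutions should have more to give.

We follow that suggestion, in arbitrary rank, in the most homogeneous case: the group acts sharply $2$-transitively on its involutions. These are exactly the sharply $2$-transitive groups of characteristic not $2$. Such a group \emph{splits} if it has a non-trivial abelian normal subgroup, and the Algebraicity Conjecture implies the following (see \cite[\S5]{Te26}).

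\begin{splitconj}
A sharply $2$-transitive group of finite Morley rank splits.
\end{splitconj}

Alt\i nel, Berkman, and Wagner \cite{ABW} proved this in characteristic $2$, and identified the infinite split groups in the other characteristics as $\agl_1(K)$. In characteristic not $2$, the conjecture holds for nilpotent point stabilisers by a theorem of Borovik and Nesin \cite[Theorem~11.73]{BoNe94}, and in rank $6$ by work of Clausen and Tent \cite{ClTe20}. The recent survey \cite{Te26} lists no further case, and it proposes these groups as a source of counterexamples.

Every infinite group under consideration comes with an algebraically closed field, its \emph{line field}, whose additive group is the centraliser of a product of two involutions (see \S\ref{s:lines}). A field is \emph{bad} if its multiplicative group has a proper infinite definable subgroup. The centre of a point stabiliser always contains an involution, and our main result says that in a counterexample there is no room for anything else.

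\begin{theorem*}
Let $G$ be an infinite sharply $2$-transitive group of finite Morley rank and characteristic not $2$, with point stabiliser $C$ and line field $K$. Then $G\cong\agl_1(K)$ in each of the following cases:
\begin{enumerate}
\item $K$ is not bad and $|Z(C)|>2$;
\item $\rk K=1$ and $C$ has a definable abelian subgroup of corank $1$;
\item $\rk K=1$, no bad field is interpretable, and $C$ is metabelian.
\end{enumerate}
\end{theorem*}

In (1), nothing is assumed about $C/Z(C)$, which may well involve bad groups. The condition on $K$ is automatic in rank $1$. In characteristic $p$ it is automatic if there are infinitely many primes of the form $(p^n-1)/(p-1)$ \cite{Wa03}. The theorem of Borovik and Nesin needs no such condition, so (1) generalises it only when $K$ is not bad.

Combined with the classification of rank $5$ groups in \cite{DeWi} and with \cite{ClTe23}, the theorem has the following consequence. A Frobenius group has \emph{odd type} if its complement contains an involution.

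\begin{corollary*}
Let $G$ be a non-split connected Frobenius group of odd type and Morley rank at most $10$. Then its complement is soluble, has centre of order $2$, and has no definable abelian subgroup of corank $1$.
\end{corollary*}

These results fall short of the Splitting Conjecture. They do not eliminate \cibo$_1$, and they say nothing about bad groups of rank $4$ or $5$. Section~\ref{s:reflections} indicates where the method stops.

The proofs count quadruples, where the Brauer--Fowler computation counts pairs. We read the equation $vx=v'y$, with $x,y$ involutions, also as $v'^{-1}v=yx$; this is the familiar symmetry of multiplicative energy in additive combinatorics. The resulting bounds are in the spirit of Scott's inequality \cite{Sc77}, although no linear representation is available. Moving one side of the equation by the centraliser of its value is the analogue of a twist flow \cite{Go86}, and a similar move is central to Fr\'econ's work \cite{Fr18}.

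\section{Background}

Our general reference is \cite{BoNe94}. We write $x^g=g^{-1}xg$, and take generic elements in a sufficiently saturated elementary extension.

\subsection{Involutions and tori}

\begin{fact}[\cite{BBC07}]\label{f:BBC}
In a non-trivial connected group of finite Morley rank, every element has an infinite centraliser, and the Sylow $2$-subgroups are trivial or infinite.
\end{fact}

By the structure and conjugacy of Sylow $2$-subgroups \cite[\S\S6.4 and 10.3]{BoNe94}, a connected group with exactly one involution therefore contains a copy of $\mathbb Z_{2^\infty}$, and all such copies are conjugate. A \emph{decent torus} is a definable divisible abelian group which is the definable hull of its torsion.

\begin{fact}[\cite{Ch05}]\label{f:generous}
If $T$ is a decent torus of a connected group $G$ of finite Morley rank, then $N^\circ(T)=C^\circ(T)$, and the union of the conjugates of $C^\circ(T)$ is generic in $G$.
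\end{fact}

\subsection{Midpoints and lines}\label{s:lines}

Let $G$ be an infinite sharply $2$-transitive group of finite Morley rank and characteristic not $2$. We identify the action with conjugation on the set $I$ of involutions \cite[Lemma~4.7]{Te26}, whose elements we call \emph{points}. Fix $i\in I$, and set $C:=C(i)$ and $d:=\rk I$. Then $i$ is the only involution of $C$.

By primitivity $G^\circ$ is transitive, so $I$ has degree $1$. It follows that $C$ and $G$ are connected, of ranks $d$ and $2d$. A non-trivial element of $G$ fixes at most one point, and if it fixes one, then so does its centraliser.

For any points $p,q$ there is a unique involution $m$ with $p^m=q$, their \emph{midpoint}. A \emph{translation} is a product $xy$ of distinct involutions. Translations fix no point, since $p^{xy}=p$ would make both $x$ and $y$ the midpoint of $p$ and $p^x$. For $x\ne y$, define the \emph{line}
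\[\Lambda(x,y):=\{z\in I: xyz\in I\}.\]

\begin{fact}[{\cite[Lemma~11.50]{BoNe94}}, \cite{ClTe20}]\label{f:lines}
For distinct points $x,y$, the group $C(xy)$ is abelian, uniquely $2$-divisible, and inverted by $x$. Moreover $\Lambda(x,y)=C(xy)x$, and this is the only line containing $x$ and $y$.
\end{fact}

Thus the stabiliser of a line acts on it as a split sharply $2$-transitive group, which is infinite by Fact~\ref{f:BBC}.

\begin{fact}[\cite{ABW}]
An infinite split sharply $2$-transitive group of finite Morley rank and characteristic not $2$ is $\agl_1(K)$ acting naturally, for an interpretable algebraically closed field $K$.
\end{fact}

All lines are conjugate, so this defines the line field $K$, whose characteristic is not $2$. Set $\ell:=\rk K$. Lines have rank $\ell$ and degree $1$, and they are closed under midpoints. The stabiliser in $C$ of a line through $i$ is definably isomorphic to $K^\times$; we call such a subgroup, or any of its conjugates, a \emph{dilation group}. If there is only one line, then $G\cong\agl_1(K)$.

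\begin{fact}[\cite{ClTe20,ClTe23}]\label{f:CT}
If $G$ does not split, then $d>2\ell+1$. If in addition $\ell=1$, then $G$ is simple.
\end{fact}

\section{Killing the centre: counting quadruples}

\begin{setup}
Until the end of Section~\ref{s:holonomy}, keep the notation of \S\ref{s:lines} and assume that $G$ does not split. In particular, there is more than one line.
\end{setup}

This section establishes the following proposition, which needs no hypothesis on $K$, and deduces part (1) of the theorem from it.

\begin{proposition}\label{p:centre}
If $|Z(C)|>2$, then $C$ contains a non-trivial element $w$ such that $C(w)\setminus\{1\}$ is in definable bijection with a line. In particular, $C(w)$ is connected of rank $\ell$.
\end{proposition}

Fix $s\in Z(C)\setminus\langle i\rangle$. For a point $p=i^g$, put $s_p:=s^g$. This is well defined because $s$ is central in $C$. We have $(s_p)^h=s_{p^h}$, and $p$ is the only fixed point of $s_p$. If $p\ne q$ have midpoint $m$, then $m\neq p$ and $s_q=(s_p)^m$, so
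\begin{equation}\label{e:key}
s_q^{-1}s_p=m\cdot m^{s_p}
\end{equation}
is a translation.

\begin{lemma}\label{l:dilation}
The element $s$ stabilises no line through $i$.
\end{lemma}
\begin{proof}
Suppose otherwise. As $C$ centralises $s$ and is transitive on the lines through $i$, each $s_p$ stabilises every line through $p$. So for $p\ne q$, both factors on the right of \eqref{e:key} lie on $\Lambda(p,q)$, and $s_q^{-1}s_p$ is a non-trivial element of $C(pq)$.

Take non-collinear points $p,q,r$. By Fact~\ref{f:lines} we may write $s_p^{-1}s_q=p'q$ and $s_q^{-1}s_r=qr'$ with $p'\in\Lambda(p,q)$ and $r'\in\Lambda(q,r)$. Then $p'r'=s_p^{-1}s_r$ is a non-trivial element of $C(pr)$, so $\Lambda(p',r')=\Lambda(p,r)$. Hence $p'$ lies on both $\Lambda(p,q)$ and $\Lambda(p,r)$, and $p'=p$.

We obtain $s_p^{-1}s_q=pq$, that is, $s_qq=s_pp$. This element fixes both $p$ and $q$, so it is trivial. Thus $s_p=p$, against the choice of $s$.
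\end{proof}

Now consider the definable $G$-set
\[\Omega:=\{(p,x,q,y)\in I^4 : p\ne q \text{ and } s_px=s_qy\}.\]

\begin{lemma}\label{l:omega}
Let $p\ne q$ have midpoint $m$, and put $a:=m\cdot m^{s_p}$. Then $(p,x,q,y)\in\Omega$ if and only if $x\in\Lambda(m,m^{s_p})$ and $y=ax$. In that case $x\ne p$ and $y\ne q$.
\end{lemma}
\begin{proof}
By \eqref{e:key}, the equation $s_px=s_qy$ says that $y=ax$, which gives the first claim. If $x=p$, then $p,m,m^{s_p}$ are collinear, so $s_p$ stabilises $\Lambda(p,m)$. This contradicts Lemma~\ref{l:dilation}. Exchanging $(p,x)$ with $(q,y)$ gives $y\ne q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:centre}]
We describe the set $\Omega/G$ of orbits in two ways.

First fix points $p\ne q$, and let $m$ and $a$ be as in Lemma~\ref{l:omega}. By sharp $2$-transitivity, every orbit has exactly one representative with first coordinate $p$ and third coordinate $q$. So $\Omega/G$ is in definable bijection with the line $\Lambda(m,m^{s_p})$.

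Next fix points $p\neq x$, and let $w:=s_px$. This is non-trivial, as $s_p$ fixes $p$ and $x$ does not. By the last claim of Lemma~\ref{l:omega}, every orbit has exactly one representative of the form $(p,x,q,y)$, and $(q,y)=(p,x)^t$ for a unique $t\in G$. The equation $s_px=s_qy$ says that $t\in C(w)$, and $t\ne1$ since $q\ne p$.

Conversely, let $1\ne t\in C(w)$ and $(q,y):=(p,x)^t$. Then $s_px=s_qy$. Also $q\ne p$, since otherwise $y=x$ and $t$ would fix two points. So $\Omega/G$ is in definable bijection with $C(w)\setminus\{1\}$. Thus $C(w)$ has rank $\ell$ and degree $1$.

It remains to conjugate $w$ into $C$. The elements $s_px$ with $p\neq x$ are all conjugate, so it suffices to find one that fixes a point. Return to $p,q,m,a$ as above, and choose $b\in C(a)$ with $b^2=a^{-1}$. Put $x:=bm$ and $y:=ax$. Then $(p,x,q,y)\in\Omega$, and $y=b^{-1}m=x^m$. Hence $(p,x)^m=(q,y)$, and $s_px$ commutes with $m$.
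\end{proof}

\begin{proof}[Proof of part (1) of the theorem]
Suppose that $G$ does not split, and take $s$ as above and $w$ as in Proposition~\ref{p:centre}. Then $C(w)$ is a connected subgroup of $C$ containing $i$, so it contains a copy $T$ of $\mathbb Z_{2^\infty}$. Each dilation group in $C$ also contains such a copy, so by conjugacy $T\le H$ for some dilation group $H\le C$.

As $K$ is not bad, $H$ is the definable hull of $T$, whence $H\le C(w)$. Both groups are connected of rank $\ell$, so they are equal. But $s$ centralises $w$, so $s\in H$. This contradicts Lemma~\ref{l:dilation}.
\end{proof}

\section{Bounding centralisers: small classes}

The same count can be made for a non-central element, and it then gives an inequality.

\begin{proposition}\label{p:class}
Let $u\in C$ with $j:=\rk u^C>0$, and let $\mathcal U:=u^G$.
\begin{enumerate}
\item The set $\Omega_u:=\{(v,x,v',y)\in(\mathcal U\times I)^2 : v\ne v' \text{ and } vx=v'y\}$ has rank less than $2d+2j+\ell$.
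\item Let $(v,x)$ be generic in $\mathcal U\times I$ over $u$, and put $w:=vx$. Then $w$ fixes a point, $\rk C(w)<j+\ell$, and $\rk(w/u)>2d-\ell$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $C(u)\le C$, the class $\mathcal U$ has rank $d+j$ and degree $1$. It contains no involution.

For points $r\ne r'$, let $D(r,r'):=\{v\in\mathcal U: r^v=r'\}$. These sets are conjugate, and the pairs $(r,v)$ with $r^v\ne r$ form a set of rank $2d+j$. So each $D(r,r')$ has rank $j$. As $j>0$, the quadruples $(r,r',v,v')$ with $v,v'$ distinct elements of $D(r,r')$ form a set of rank $2d+2j$.

Such a quadruple is determined by $(v,v')$, because $r'$ is the fixed point of $v'^{-1}v\neq1$. Therefore $v'^{-1}v$ fixes a point for generic $(v,v')\in\mathcal U^2$. Consequently the pairs for which $v'^{-1}v$ is a translation form a set of rank less than $2d+2j$. For an element of $\Omega_u$, the product $v'^{-1}v=yx$ is a translation, $x$ lies on the corresponding line, and $y$ is determined by the other coordinates. This proves (1).

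Send $(v,r)\in\mathcal U\times I$ to $(v,x)$, where $x$ is the midpoint of $r$ and $r^v$. Then $r$ is the fixed point of $vx\ne1$, so this map is injective and has generic image. Hence the element $w$ of (2) fixes a point.

Let $f$ be the rank of the fibre over $w$ of the product map $\mathcal U\times I\to G$. This fibre contains the orbit of $(v,x)$ under $C(w)$. The orbit is regular, since $x$ is not the fixed point of $v$. So $0<\rk C(w)\le f$. Choosing a second, generic element of the fibre shows that $\rk\Omega_u\ge2d+j+f$. By (1) we have $f<j+\ell$, and then $\rk(w/u)=2d+j-f>2d-\ell$.
\end{proof}

\begin{corollary}\label{c:abelianisation}
If $C$ has a conjugacy class of rank $j>0$, then $\rk(C/C')<j+\ell$.
\end{corollary}
\begin{proof}
Conjugate the element $w$ of Proposition~\ref{p:class} into $C$. Its class in $C$ lies in the coset $wC'$, so $\rk(C/C')\le\rk C(w)$.
\end{proof}

\section{Killing large abelian subgroups: holonomy}\label{s:holonomy}

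Our goal here is the following proposition, from which the rest of the theorem follows.

\begin{proposition}\label{p:abelian}
If $\ell=1$, then $C$ has no definable abelian subgroup of corank $1$.
\end{proposition}

\begin{setup}
Assume that $\ell=1$ and that $U\le C$ is definable, connected, abelian, and of rank $d-1$. Fix a dilation group $H\le C$, and add the parameters defining $i$, $U$, and $H$ to the language.
\end{setup}

Lines are now strongly minimal, and $H$ is a decent torus. By part (1) of the theorem, $Z(C)=\langle i\rangle$. By Fact~\ref{f:CT}, $G$ is simple and $d\ge4$.

\begin{lemma}\label{l:structure}
The subgroup $U$ is normal in $C$, and $i\notin U$. Moreover $C=UH$ and $C(H)=H$. There is a definable normal subgroup $C_0$ of $C$, of corank $1$, which contains $C(u_0i)$ for every $u_0\in U\setminus\{1\}$.
\end{lemma}
\begin{proof}
If $U^c\ne U$ for some $c\in C$, then $U\cap U^c$ has rank at least $d-2>0$ and is central in $\langle U,U^c\rangle=C$. This is impossible, so $U$ is normal.

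Suppose that $i\in U$. Then $U$ contains a copy of $\mathbb Z_{2^\infty}$, which is unique since $U$ is abelian. Its definable hull is a normal decent torus of $C$, hence is central by Fact~\ref{f:generous}, a contradiction. So $i\notin U$. As $i\in H$, it follows that $C=UH$. The group $C_U(H)$ is central in $C$, hence trivial, and so $C(H)=H$.

For $1\neq u_0\in U$ we have $C(u_0i)=U\cdot C_H(u_0)$, and $C_H(u_0)$ is finite. The orders of these finite groups are bounded, so they all lie in one finite subgroup $\mu$ of $H\cong K^\times$. Take $C_0:=U\mu$, which is normal since $C/U$ is abelian.
\end{proof}

For a point $p=i^g$, write $U_p:=U^g$ and $C_{0,p}:=C_0^g$. Given points $p,q,r$, let $m_1,m_2,m_3$ be the midpoints of $(p,q)$, $(q,r)$, and $(r,p)$. The product $m_1m_2m_3$ fixes $p$, and we call it the \emph{holonomy} of $(p,q,r)$.

\begin{lemma}\label{l:holonomy}
The holonomy of a generic triple $(p,q,r)$ lies in $C_{0,p}$.
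\end{lemma}
\begin{proof}
Choose independent generics $u_0\in U$, $g\in G$, and $m\in I$. Put
\[u:=u_0i,\qquad v:=u^g,\qquad p:=i^g,\qquad z:=m^v,\qquad \Lambda:=\Lambda(m,z).\]
Let $x$ be generic in $\Lambda$ over $u_0,g,m$. Put $y:=mzx$, which is also generic in $\Lambda$ over $u_0,g,m$, and put $v':=v^m$. As in \eqref{e:key}, we have $v'^{-1}v=mz$. Hence $w:=vx=v'y$, and
\[\omega:=(v,x,v',y)\in\Omega_u.\]
Note that $u^C$ has rank $1$.

\smallskip
\emph{Step 1: the triples $(p,m,x)$ and $(p,m,y)$ are generic in $I^3$.}
Let $Y$ and $Y'$ be the $U_p$-orbits of $m$ and $z$. They are disjoint, because $C(p)$ acts freely on $I\setminus\{p\}$ and $v\notin U_p$. Over $p$, the element $v$ is generic in the coset $U_pp$ and independent of $m$. The same is true of $v^{-1}$ and $z$. So $(m,z)$ and $(z,m)$ have the same type over $p$.

If $\Lambda\cap Y'$ were infinite, then by this symmetry $\Lambda\cap Y$ would be infinite too, contradicting the strong minimality of $\Lambda$. So $\Lambda\cap Y'$ is finite. Since $Y'=m^{U_pp}$ is definable over $p,m$ and $\Lambda=\Lambda(m,x)$, the point $z$ is algebraic over $p,m,x$. Therefore
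\[\rk(x/p,m)=\rk(z/p,m)+\rk(x/p,m,z)=(d-1)+1=d.\]
The same argument applies to $y$.

\smallskip
\emph{Step 2: the pair $(v,x)$ is generic in $u^G\times I$ over $u$.}
The set of lines has rank $2d-2$. So by Step 1, $m$ and $x$ are both generic in $\Lambda$ over $p$ and the canonical parameter of $\Lambda$. They lie in different $U_p$-orbits, as these orbits have rank at most $d-1$. Hence no $U_p$-orbit is cofinite in $\Lambda$, and every $U_p$-orbit meets $\Lambda$ in a finite set. In particular, the $U_p$-orbit of $x$ is not algebraic over $u,v$.

Let $h\in U_p$ be generic over everything chosen so far. Then $\rk(x^h/u,v)=1+(d-1)=d$. As $h$ centralises $v$, the point $m^h$ is generic over $u,v$, and $x^h$ is generic in $\Lambda(m^h,m^{hv})$ over $u,v,m^h$. So $(m^h,x^h)$ and $(m,x)$ have the same type over $u,v$, and $\rk(x/u,v)=d$.

\smallskip
\emph{Step 3: twisting.}
Apply Proposition~\ref{p:class} with $j=\ell=1$. It shows that $\rk\Omega_u\le2d+2$ and, by Step 2, that $w$ is generic in $G$. By Fact~\ref{f:generous} and Lemma~\ref{l:structure}, $w$ lies in a conjugate of $H$. So $w$ belongs to $A:=C^\circ(w)$.

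In the rest of this step, ranks and types are taken over $u$. The point $m$ is the midpoint of the fixed points of $v$ and $v'$, so $\omega$ is interdefinable with $(v,m,x)$. Thus $\rk\omega=(d+1)+d+1=2d+2$.

Let $O$ be the orbit of $(v',y)$ under conjugation by $A$, and let $o$ be its canonical parameter. This orbit is regular, since $y$ is not the fixed point of $v'$, so it is infinite of degree $1$. Appending to $(v,x)$ any element of $O$ other than $(v,x)$ gives an element of $\Omega_u$. Taking a generic one, we find
\[\rk(v,x,o)+\rk O\le2d+2=\rk\omega=\rk(v,x,o)+\rk(v',y/v,x,o).\]
So $(v',y)$ is generic in $O$ over $v,x,o$.

Now $w\in A$ is definable over $v,x$, so $(v',y)^w$ is also generic in $O$ over $v,x,o$. The two pairs therefore have the same type over $v$. As $v'$ is conjugate to $v$ by an involution, so is $(v')^w$.

\smallskip
Since $w=v'y$, we have $(v')^w=v^{my}$. Thus $v^{my}=v^{m'}$ for some $m'\in I$. Put $q:=p^m$ and $r:=q^y$. Comparing fixed points, $m'$ is the midpoint of $r$ and $p$. So the holonomy of $(p,q,r)$ is $mym'\in C(v)\le C_{0,p}$. This triple is interdefinable with $(p,m,y)$, so it is generic by Step 1.
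\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:abelian}]
For $g,h\in G$, let $m(g,h)$ be the midpoint of $i^g$ and $i^h$. Then $g\,m(g,h)\,h^{-1}\in C$; let $\chi(g,h)$ be its image in $C/C_0$. The function $\chi$ is invariant under simultaneous right multiplication, so $\chi(g,h)=\varphi(gh^{-1})$, where $\varphi(g):=\chi(g,1)$.

By Lemma~\ref{l:holonomy}, $\chi(g,h)\chi(h,k)=\chi(g,k)$ for generic $(g,h,k)$. In other words, $\varphi(ab)=\varphi(a)\varphi(b)$ for independent generics $a,b$. So $\varphi$ agrees generically with a definable homomorphism $G\to C/C_0$. This homomorphism is onto, because $\varphi(cg)=(cC_0)\varphi(g)$ for all $c\in C$. As $C/C_0$ is infinite and abelian, this contradicts the simplicity of $G$.
\end{proof}

\begin{proof}[Proof of parts (2) and (3) of the theorem]
Part (2) is Proposition~\ref{p:abelian}. For part (3), suppose that $G$ does not split. Let $A$ be a minimal infinite definable normal subgroup of the connected soluble group $C$. It is abelian and centralised by the nilpotent group $C'$, and by part (1) it is not central.

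By Zilber's Field Theorem \cite[Theorem~9.1]{BoNe94} and the absence of bad fields, $A\cong L_+$ and $C/C_C(A)\cong L^\times$ for an interpretable field $L$. Since $C$ has only one involution, $L$ does not have characteristic $2$. So $L^\times$ is the definable hull of its $2$-torsion. This torsion lifts to a $2$-torus of $C$, which lies in a dilation group. That dilation group therefore covers $L^\times$, and $\rk L=1$.

Thus $C$ has a conjugacy class of rank $1$, and Corollary~\ref{c:abelianisation} gives $\rk(C/C')=1$. As $C'$ is abelian, this contradicts Proposition~\ref{p:abelian}.
\end{proof}

\section{Reflections on \texorpdfstring{\cibo$_1$}{CiBo1}}\label{s:reflections}

Two obstacles separate these arguments from the Splitting Conjecture for soluble stabilisers, which is the case relevant to \cibo$_1$.

The first is bad fields. Proposition~\ref{p:centre} always produces a centraliser of the same rank as a dilation group, and the two share a $2$-torus. If $K$ is bad, we cannot conclude that they are equal.

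The second is a unipotent radical with a small centre. Step 3 of Lemma~\ref{l:holonomy} needs a conjugacy class of rank $1$, while Step 1 needs enough such classes to sweep out a generic triangle. These requirements conflict when the stabiliser is a Heisenberg group extended by $K^\times$. That case has rank $8$, and we leave it open.

\section{Proof of the main corollary}

We need one result on Frobenius groups, and the classifications in ranks $4$ and $5$. Here $*$ denotes a central product.

\begin{fact}[\cite{ClTe23}]\label{f:Frob}
A non-split connected Frobenius group of odd type and Morley rank at most $10$ is a simple sharply $2$-transitive group of characteristic not $2$ and rank $8$ or $10$.
\end{fact}

\begin{fact}[from \cite{Wi16}, \cite{Fr18}, and \cite{DeWi}]\label{f:small}
Let $C$ be a connected nonsoluble group of rank $4$ or $5$ containing an involution. Then one of the following holds, for suitable algebraically closed fields $L$ and $M$:
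\begin{enumerate}
\item $Z(C)$ is infinite;
\item $C$ has a normal subgroup $F\cong L^2$ with $C/F\cong\ssl_2(L)$ acting naturally;
\item $C=R*Q$, where $R$ is connected and soluble, $R/Z(R)\cong\agl_1(M)$, and $Q\cong\pssl_2(L)$.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of the corollary]
By Fact~\ref{f:Frob} we are in the setting of \S\ref{s:lines}, with complement $C$ and $d\in\{4,5\}$. Fact~\ref{f:CT} gives $\ell=1$, so $K$ is not bad. By the theorem, $|Z(C)|=2$ and $C$ has no definable abelian subgroup of corank $1$.

Suppose that $C$ is not soluble, and apply Fact~\ref{f:small}. Case (1) has just been excluded. In the other cases no field has characteristic $2$, since $C$ has a unique involution. In case (2), that involution lies outside $F$, so it inverts $F$; this is impossible as it is central. In case (3), each of $R$ and $Q$ contains a non-trivial $2$-torus, and $R\cap Q$ is finite. So $C$ has Pr\"ufer $2$-rank at least $2$ and contains a four-group, a final contradiction.
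\end{proof}

\end{document}
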